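# Single-Pulse Entangling Gates for Quantum-Dot Hybrid Qubits at a Two-Qubit Sweet Spot

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best proposed entangling gates for quantum-dot hybrid qubits have fidelities near 99.9%, limited by leakage and charge noise. We show that both errors are strongly reduced when the two qubits are tunnel coupled through their doubly occupied dots. All spin-leakage channels are then driven by one operator with integer eigenvalues, so a single barrier pulse closes them together, while Pauli exclusion supplies a controlled-$Z$ phase. An exact particle-hole symmetry places the whole gate at a sweet spot. Using the singlet-triplet splittings and noise strength of the best earlier proposal, we derive a leading-order infidelity of $2\times10^{-5}$ for a 3 ns gate, compared with $9\times10^{-4}$ for the earlier 5 ns gate. The gate does not require spin-polarized qubits.

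## I. Introduction

The quantum-dot hybrid qubit stores information in three electrons in a double dot and is controlled electrically [1]. At large detuning its two states have nearly the same charge distribution, which has allowed fast, high-fidelity single-qubit gates [2].

Two-qubit gates have been proposed using capacitive coupling [3–5], cavities [6], and exchange [1,3,7]. Frees *et al.* [4] obtained fidelities near 99.9% for detuning noise of 1 μeV. They found no sweet spot for the coupled system, and their optimized pulses did not fully remove the first-order noise sensitivity. The best performance we know of is that of Yang, Coppersmith, and Friesen [7]. For quasistatic noise of 4.14 μeV, their exchange scheme reaches 99.91% with a 5 ns controlled-$Z$ (CZ) pulse, and 99.95% with a pulse of about 30 ns.

Exchange between encoded qubits causes leakage. One remedy is an energy gap maintained by tunneling inside each qubit [3,7–10]. This limits the gate speed and exposes the qubits to charge noise. Another is an exact pulse sequence, such as the 18-pulse sequence of Fong and Wandzura [11].

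Here we describe a gate that needs neither. We mirror one qubit, so that the doubly occupied dots face each other, and we pulse only the barrier between them. The spin-dependent interaction completes a full period and drops out, leaving a spin-independent conditional phase. The detuning sensitivity vanishes by symmetry, even when the qubit frequencies differ.

Several ingredients are borrowed. Treating a triplet pair as a spin-1 particle is central to Ref. [12]. Symmetric barrier control was developed for singly occupied dots [13]. Exchange that involves both spin and orbital labels is familiar from magnetism and from spin-valley qubits [14].

Section II defines the model, and Sec. III presents the gate and its errors. Section IV discusses the assumptions and how to relax them, and Sec. V concludes. Derivations are given in the appendices. All results are analytical: the symmetry statements are exact, and the quoted infidelities are leading terms of perturbative expansions.

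## II. Model

Each qubit has a singly occupied dot and a doubly occupied dot. The latter has ground and excited levels, $g$ and $x$, and holds either a singlet $S$ (configuration $g^2$) or a triplet $T$ (configuration $gx$). The logical states are

$$
|0\rangle=|{\downarrow}S\rangle,\qquad |1\rangle=\sqrt{\tfrac23}\,|{\uparrow}T_-\rangle-\sqrt{\tfrac13}\,|{\downarrow}T_0\rangle .
$$

Both have total spin 1/2. The direction of this spin is called the gauge, and we call the qubits polarized when both gauges point down, as in Ref. [7].

We arrange the four dots in the charge configuration $(1,2,2,1)$, rather than $(1,2,1,2)$. The barriers inside the qubits are closed except during single-qubit gates, so the outer electrons are spectators. With energies expressed as frequencies ($h=1$), the four inner electrons have the Hubbard Hamiltonian

$$
\mathcal H=\sum_{q=L,R}\frac{E_q}{2}(n_{qx}-n_{qg})+UN^2+\varepsilon N+\Lambda\Pi+\sum_{\alpha\beta\sigma}\tau_{\alpha\beta}\left(c^\dagger_{L\alpha\sigma}c_{R\beta\sigma}+\text{h.c.}\right). \tag{1}
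$$

Here $E_q$ is a singlet-triplet splitting, $N=(n_L-n_R)/2$ is the charge imbalance, $U$ is the charging energy, and $\varepsilon$ is the detuning of the inner dots. The operator $\Pi$ counts the dots that hold an excited singlet, $S^*$ ($gx$) or $S^{**}$ ($x^2$). Following Ref. [7], we first discard these singlets by taking $\Lambda\to\infty$. We restore them in Sec. IV.

We take the tunnel couplings to be

$$
\begin{pmatrix}\tau_{gg}&\tau_{gx}\\ \tau_{xg}&\tau_{xx}\end{pmatrix}
=\tau(t)\begin{pmatrix}\cos\vartheta&\sin\vartheta\\-\sin\vartheta&\cos\vartheta\end{pmatrix}. \tag{2}
$$

This is the standard form for silicon valley doublets, for which $2\vartheta$ is the valley phase difference [15]. Only the overall amplitude $\tau$ is pulsed.

In Appendix A we construct a particle-hole transformation $\mathcal C$ such that

$$
\mathcal C\,\mathcal H(\varepsilon)\,\mathcal C^\dagger=\mathcal H(-\varepsilon) \tag{3}
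$$

for all $E_L$, $E_R$, $U$, $\Lambda$, $\tau$, and $\vartheta$. The pair states $SS$ and $TT$ are even under $\mathcal C$, while $ST$ and $TS$ are odd.

We operate at $\varepsilon=0$, where this parity is conserved along with the total spin of the inner electrons. Let $(TT)_C$ denote two triplets with total spin $C$. The low-energy states then fall into four uncoupled sets,

$$
\{SS,(TT)_0\},\qquad\{ST,TS\},\qquad\{(TT)_1\},\qquad\{(TT)_2\}.
$$

The last is Pauli blocked and has energy exactly zero.

For numerical values we use $E_L=12$ GHz and $E_R=9$ GHz, as in Ref. [7], and $U=500$ GHz (2.1 meV). We write $\bar E=(E_L+E_R)/2$.

## III. Entangling Gates

Let $\mathbf A$ and $\mathbf B$ be the spins of the left and right pairs. To second order in $\tau$, and apart from single-qubit $Z$ terms, the adiabatic evolution is generated by (Appendix A)

$$
\mathcal H_{\rm eff}=J\,\mathbf A\cdot\mathbf B+K\,|SS\rangle\langle SS| . \tag{4}
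$$

For $E_q\ll U$,

$$
J=\frac{2\tau^2}{U},\qquad K=\kappa J,\qquad \kappa=\cos2\vartheta . \tag{5}
$$

The $K$ term arises because singlets and triplets block different orbitals. It causes no leakage.

The $J$ term does cause leakage. However, $\mathbf A\cdot\mathbf B$ vanishes if either pair is a singlet, and it equals $-2$, $-1$, and $1$ on $(TT)_0$, $(TT)_1$, and $(TT)_2$. Hence $e^{-2\pi i\mathbf A\cdot\mathbf B}=1$. Any pulse with

$$
\int J\,dt=1,\qquad \kappa=\tfrac12 \tag{6}
$$

therefore produces $\mathrm{diag}[-1,1,1,1]$, which is a CZ gate up to $Z$ rotations. Under Eq. (4) this gate has no leakage and acts identically in every gauge. The condition on $\kappa$ means $\tau_{gx}/\tau_{gg}=1/\sqrt3$. Other ratios are treated in Sec. IV.

### A. Absence of noise

We now include the leading corrections to Eq. (4), for a pulse of length $t_g$,

$$
\tau(t)=\sqrt{U/t_g}\,\sin(\pi t/t_g),\qquad J(t)=\frac{2}{t_g}\sin^2(\pi t/t_g). \tag{7}
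$$

The amplitude is calibrated so that $(TT)_1$ and $(TT)_2$ return in phase, and $\vartheta$ is calibrated so that the conditional phase is $\pi$. We use the same process fidelity $F$ as Ref. [7]. Two errors remain.

*Leakage.* At fourth order in $\tau$, the state $(TT)_0$ acquires an extra phase (Appendix A),

$$
\delta=\frac{9\pi}{32\,t_g}\left(\frac1{\bar E}+\frac{18}{U}\right). \tag{8}
$$

The resulting infidelity is (Appendix B)

$$
1-F_{\rm leak}=w_0\left(1-\frac{w_0}{4}\right)\sin^2\frac\delta2 , \tag{9}
$$

where $w_0$ is the weight of $(TT)_0$ in $|11\rangle$. For polarized qubits $w_0=1/27$, so this error is about $\delta^2/109$.

*Qubit transitions.* The pulse can move a triplet from one dot to the other, $ST\leftrightarrow TS$. To leading order in adiabatic perturbation theory (Appendix B),

$$
1-F_{\text{q-t}}\le\frac{9}{8\,[(E_L-E_R)\,t_g]^6}. \tag{10}
$$

All other nonadiabatic transitions have probabilities below $10^{-8}$ for $t_g\ge2$ ns.

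**Table I.** Leading-order CZ infidelities for polarized qubits, including detuning noise of 4.14 μeV.

| $t_g$ (ns) | Peak $\tau_{gg}$ (GHz) | Leakage, Eq. (9) | Transitions, Eq. (10) | $1/f$ noise, Eq. (13) | Total |
|---|---|---|---|---|---|
| 2 | 13.7 | $3.1\times10^{-5}$ | $2.4\times10^{-5}$ | $2.3\times10^{-6}$ | $5.7\times10^{-5}$ |
| 3 | 11.2 | $1.4\times10^{-5}$ | $2.1\times10^{-6}$ | $2.3\times10^{-6}$ | $1.8\times10^{-5}$ |
| 5 | 8.7 | $4.9\times10^{-6}$ | $1\times10^{-7}$ | $2.3\times10^{-6}$ | $7.3\times10^{-6}$ |
| 15 | 5.0 | $5.5\times10^{-7}$ | $1\times10^{-10}$ | $2.3\times10^{-6}$ | $2.8\times10^{-6}$ |

At $t_g=3$ ns the expansion parameters are $J_{\max}/2\bar E=0.03$, $J_{\max}/U=0.001$, and $[(E_L-E_R)t_g]^{-2}=0.01$. The largest neglected term raises the leakage error by about 10%.

If the gauges are random, then $w_0=1/27$ with probability $3/4$ and $w_0=1/3$ with probability $1/4$. The leakage error at 3 ns becomes $3.9\times10^{-5}$, so the fidelity still exceeds 99.99%.

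### B. Quasistatic detuning noise

The outer dots have fixed charge, so fluctuations of the four dot potentials act only through $\varepsilon$. Let $\mathcal U[\varepsilon]$ be the evolution operator for a given history $\varepsilon(t)$. Equation (3) gives $\mathcal C\,\mathcal U[\varepsilon]\,\mathcal C^\dagger=\mathcal U[-\varepsilon]$. Each logical basis state is an eigenstate of $\mathcal C$, and therefore

$$
\langle ab|\,\mathcal U[\varepsilon]\,|ab\rangle=\langle ab|\,\mathcal U[-\varepsilon]\,|ab\rangle . \tag{11}
$$

Thus neither the single-qubit phases nor the conditional phase has a term linear in the noise. This two-qubit sweet spot holds to all orders in $\tau$, for any pulse shape and any noise history.

At second order, slow noise multiplies the exchange energies by $1+\xi$, with $\xi=\varepsilon^2/U^2$. Such a rescaling costs $11.2\,\xi^2$ in fidelity (Appendix B). For Gaussian noise with standard deviation $\sigma_\varepsilon$,

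$$
1-F_{\rm phase}\simeq34\,(\sigma_\varepsilon/U)^4 . \tag{12}
$$

This is $5\times10^{-10}$ for $\sigma_\varepsilon=1$ GHz (4.14 μeV). By the Cauchy-Schwarz inequality, its interference with the intrinsic error is below $4\times10^{-7}$ throughout Table I.

### C. $1/f$ detuning noise

We use the spectrum of Ref. [7], $S(\omega)=2\pi c^2/|\omega|$. For its band of 1 Hz to 256 GHz, the variance is $\sigma_\varepsilon^2=2c^2\ln(2.56\times10^{11})$, which gives $c=0.138$ GHz. That band ends below $U$ and could not excite charge states resonantly. To avoid profiting from this, we extend the spectrum past $U$ with the same $c$.

A state with second-order energy shift $E^{(2)}$ contains a weight $|E^{(2)}|/U$ of charge-excited states. The noise couples to $N$, so the golden rule gives the excitation rate $(2\pi c/U)^2|E^{(2)}|$.

The mean values of $|E^{(2)}|/J$ for the four logical states are $1/2$, $1$, $1$, and $5/9$ (Appendices A and B). Averaging them and using $\int J\,dt=1$ gives

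$$
1-F_{1/f}\simeq\frac{55}{72}\left(\frac{2\pi c}{U}\right)^2=2.3\times10^{-6}, \tag{13}
$$

independent of the gate time.

Among the low-energy states, spin and parity allow the noise to connect only $ST$ or $TS$ with $(TT)_1$. The charge-excited weights bound these matrix elements of $N$ by $\sqrt2J/U$. Their golden-rule contribution is therefore at most $3(2\pi c/U)^2/(E_Rt_g)$, which is $5\times10^{-7}$ at 2 ns. The slow part of the spectrum is covered by Eq. (12).

## IV. Discussion

The 3 ns gate is shorter than the fast gate of Ref. [7], and its error is more than 40 times smaller. Its peak tunnel coupling is about that reached in the driven single-qubit gates of that work. If we instead keep to the 5 GHz inter-qubit couplings considered there, the gate takes 15 ns. This is about half the length of the earlier adiabatic gate, and the error is over 100 times smaller. A CNOT gate also needs single-qubit rotations, whose errors are not included in Table I.

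The two devices differ in layout, and our charge excitations lie at $U$ rather than near 80 GHz. The larger gap contributes to the small value in Eq. (13), and the earlier scheme would also benefit from larger detunings. At fixed exchange energies, however, that change would not remove its spin leakage or its dependence on the gauge.

*Tunneling ratio.* Like Ref. [7], we assume that the ratio of tunnel couplings can be set. An error $\Delta\kappa$ costs $(\pi\Delta\kappa/2)^2$ after the $Z$ rotations are readjusted, which is $10^{-5}$ for $\Delta\kappa=0.002$. Ratios of 0.56 and 0.90 have been measured in silicon, with the two couplings scaling together under barrier control [15], and valley phases vary with gate voltages [16]. If the ratio cannot be tuned, two pulses and one single-qubit rotation give a CZ gate under Eq. (4) for any $0<|\kappa|<1$ (Appendix C).

*Excited singlets.* Table I assumes that these states are far away. A finite $\Lambda$ lowers $\delta$, and for $\Lambda\ge250$ GHz the leakage error at 3 ns is at most about $6\times10^{-5}$ (Appendix C). For polarized qubits, a small residual phase of any origin can be removed by splitting the pulse in two and inserting an intra-qubit exchange pulse on each qubit. This cancellation is exact in the adiabatic limit.

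For pure valley doublets, $\Lambda$ may be close to zero. Appendix C shows that a leakage-free entangling pulse still exists at second order when $\Lambda=0$, but Table I does not apply to that case.

*Other errors.* As in Ref. [7], we have omitted barrier noise, magnetic gradients, phonons, and orbital-dependent Coulomb coupling between dots. Barrier noise is not suppressed by Eq. (3). A relative exchange error $\xi$ costs $11.2\,\xi^2$, so $\xi=10^{-3}$ adds $10^{-5}$. Residual exchange inside the qubits must also be kept small during the pulse.

## V. Conclusion

Coupling two hybrid qubits through their doubly occupied dots gives a CZ gate from one barrier pulse. The integer spectrum of the spin-1 exchange removes the leading leakage in every gauge, and particle-hole symmetry removes first-order detuning noise exactly. In the model considered, the remaining errors give a fidelity of about 99.998% at 3 ns and above 99.999% at 5 ns.

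## Appendix A: Model

### 1. Particle-hole symmetry

Let $Y=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, $s_L=1$, and $s_R=-1$. The canonical transformation

$$
\mathcal C\,c^\dagger_{q\alpha\sigma}\,\mathcal C^\dagger=s_q\sum_{\alpha'\sigma'}Y_{\alpha\alpha'}Y_{\sigma\sigma'}\,c_{q\alpha'\sigma'} \tag{A1}
$$

maps the vacuum to the filled state. It sends $n_{qg}\to2-n_{qx}$ and $n_{qx}\to2-n_{qg}$, so it preserves $n_{qx}-n_{qg}$ and reverses $N$.

In the tunneling term, the sign $s_Ls_R=-1$ cancels the sign from reordering the operators. The tunneling matrix becomes $Y^T\tau Y$, which equals $\tau$ for Eq. (2).

For one dot, write the filled state as $|f\rangle=c^\dagger_{g\uparrow}c^\dagger_{g\downarrow}c^\dagger_{x\uparrow}c^\dagger_{x\downarrow}|\Omega\rangle$, where $|\Omega\rangle$ is the vacuum. Then

$$
\begin{aligned}
|S\rangle=c^\dagger_{g\uparrow}c^\dagger_{g\downarrow}|\Omega\rangle&\;\to\;-c_{x\downarrow}c_{x\uparrow}|f\rangle=-|S\rangle,\\
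|T_+\rangle=c^\dagger_{g\uparrow}c^\dagger_{x\uparrow}|\Omega\rangle&\;\to\;-c_{x\downarrow}c_{g\downarrow}|f\rangle=+|T_+\rangle .
\end{aligned}
$$

Equation (A1) commutes with SU(2) rotations of spin and of orbitals. Hence all three singlets have sign $-1$ and all three triplets have sign $+1$. In particular, $\Pi$ is invariant. This proves Eq. (3) and the stated parities.

### 2. Second-order Hamiltonian

Let $v_{\alpha\beta}=\sum_\sigma c^\dagger_{R\beta\sigma}c_{L\alpha\sigma}$. This hop costs energy $U-x_{\alpha\beta}$, and the opposite hop costs $U+x_{\alpha\beta}$. With $D=(E_L-E_R)/2$,

$$
x_{gg}=\varepsilon-D,\quad x_{xx}=\varepsilon+D,\quad x_{gx}=\varepsilon-\bar E,\quad x_{xg}=\varepsilon+\bar E .
$$

The anticommutation relations give

$$
v^\dagger_{\alpha\beta}v_{\alpha\beta}=n_{L\alpha}-\tfrac12n_{L\alpha}n_{R\beta}-2\,\mathbf s_{L\alpha}\cdot\mathbf s_{R\beta}, \tag{A2}
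$$

where $\mathbf s_{q\alpha}$ is the spin in one orbital. The product $v_{\alpha\beta}v^\dagger_{\alpha\beta}$ is the same, with the first term replaced by $n_{R\beta}$.

Products of different hops change the orbital occupations, and so connect states of different energy. The second-order adiabatic Hamiltonian is therefore

$$
\mathcal H^{(2)}=-\sum_{\alpha\beta}\tau_{\alpha\beta}^2\left[\frac{v^\dagger_{\alpha\beta}v_{\alpha\beta}}{U-x_{\alpha\beta}}+\frac{v_{\alpha\beta}v^\dagger_{\alpha\beta}}{U+x_{\alpha\beta}}\right]. \tag{A3}
$$

For a left pair of spin $a=0$ or $1$, we have $n_{Lg}=2-a$, $n_{Lx}=a$, and $\mathbf s_{L\alpha}\to\mathbf A/2$. The right pair is analogous. The two-qubit part of Eq. (A3) is then

$$
\sum_{\alpha\beta}j_{\alpha\beta}\,(n_{L\alpha}n_{R\beta}+\mathbf A\cdot\mathbf B),\qquad j_{\alpha\beta}=\frac{\tau_{\alpha\beta}^2\,U}{U^2-x_{\alpha\beta}^2}.
$$

This is Eq. (4), with $J=\sum j_{\alpha\beta}$ and $K=j_{gg}+j_{xx}-j_{gx}-j_{xg}$.

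For $E_q\ll U$, including the remaining terms gives $\mathcal H^{(2)}=\mathcal H_{\rm eff}-J$. The shifts are $K-J$ for $SS$, $-J$ for $ST$ and $TS$, and $-3J$, $-2J$, $0$ for $(TT)_{0,1,2}$. A small detuning multiplies each by $1+\varepsilon^2/U^2$.

We also need the two off-diagonal elements. The state $(TT)_0$ reaches $SS$ through the hop $Lx\to Rg$ followed by $Rx\to Lg$. The intermediate state is unique and lies at energy $U-\bar E$. By Eq. (A2), the two steps have amplitudes of magnitude $\sqrt{3/2}\,\tau\sin\vartheta$ and $\sqrt2\,\tau\sin\vartheta$. The only other path is the image of this one under $\mathcal C$, and it contributes equally. At $\vartheta=30^\circ$ the element has magnitude

$$
p=\frac{2\sqrt3\,\tau^2\sin^2\vartheta}{U-\bar E}=\frac{\sqrt3}{4}\,\frac{JU}{U-\bar E}. \tag{A4}
$$

Similarly, $ST$ reaches $TS$ through $Lg\to Rg$ followed by $Rx\to Lx$, each with amplitude $\tau\cos\vartheta$, and through the image path. This element has magnitude

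$$
r=\frac{2\tau^2\cos^2\vartheta}{U}=\frac{3J}{4}. \tag{A5}
$$

### 3. Fourth-order phase

Each hop changes $N$ by one, so odd orders vanish. For $E_q\ll U$, the fourth-order shift of a state with unperturbed energy zero is

$$
E^{(4)}=\frac{(E^{(2)})^2}{U}-\sum_m\frac{|M_m|^2}{E_m}, \tag{A6}
$$

where $M_m$ is the second-order element to another state $m$.

Spin and parity leave no such state for $(TT)_1$. Its energy is

$$
\mathcal E_1=-2J+4J^2/U .
$$

The state $(TT)_0$ couples to $SS$ at energy $-2\bar E$, with element $p$. It also couples to the two states with all four electrons in one dot, at energy $4U$. Moving both electrons of a triplet gives the factor $2\det(\tau_{\alpha\beta})=2\tau^2$, and the three spin components of $(TT)_0$ add to give a factor $\sqrt3$. Each of these two elements is thus $2\sqrt3\tau^2/U=\sqrt3J$. Hence

$$
\mathcal E_0=-3J+\frac{9J^2}{U}+\frac{p^2}{2\bar E}-\frac{3J^2}{2U}.
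$$

Inserting Eq. (A4) gives

$$
\mathcal E_0-\tfrac32\mathcal E_1=\frac{3J^2}{32}\left(\frac1{\bar E}+\frac{18}{U}\right). \tag{A7}
$$

The calibration is $\int\mathcal E_1dt=-2$. The state $(TT)_0$ then acquires the factor $e^{-i\delta}$, where $\delta$ is $2\pi$ times the time integral of Eq. (A7). Since $\int J^2dt=3/(2t_g)$, we obtain Eq. (8).

The largest correction replaces the gap $2\bar E$ by $2\bar E-5J/2$. It raises $\delta$ by 5% at 3 ns.

## Appendix B: Process fidelity

### 1. Leakage and phase errors

The process fidelity is $F=|\mathrm{Tr}(\mathcal U_{\rm ideal}^\dagger\,\mathcal U)|^2/16$, with the trace taken over the logical states. Let $w_C$ be the weight of $(TT)_C$ in $|11\rangle$.

For polarized qubits, tracing out an outer electron leaves its pair in $T_-$ with probability $2/3$ and in $T_0$ with probability $1/3$. The state $T_-T_-$ has $C=2$. The states $T_-T_0$ and $T_0T_-$ are divided equally between $C=1$ and $C=2$. The state $T_0T_0$ has weight $1/3$ in $C=0$ and $2/3$ in $C=2$. Therefore

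$$
(w_0,w_1,w_2)=\tfrac1{27}(1,6,20),\qquad \langle\mathbf A\cdot\mathbf B\rangle=\tfrac49,\qquad\langle(\mathbf A\cdot\mathbf B)^2\rangle=\tfrac{10}9 . \tag{B1}
$$

By rotational invariance, the same weights hold whenever the two gauges form a triplet.

If the gauges form a singlet, $C$ must equal the total spin of the two outer electrons, so $w_2=0$. In the state $|1\rangle$ the pair spin projects to $4/3$ of the gauge spin. Hence $\langle\mathbf A\cdot\mathbf B\rangle=(4/3)^2(-3/4)=-4/3$, which gives $w_0=1/3$.

For the calibrated adiabatic gate, the trace is $4-w_0(1-e^{-i\delta})$. This yields Eq. (9).

A rescaling of the exchange by $1+\xi$ produces the error $e^{-2\pi i\xi G}$, with $G=\mathbf A\cdot\mathbf B+\tfrac12|SS\rangle\langle SS|$. The infidelity is $(2\pi\xi)^2$ times the variance of $G$ over the logical states. Equation (B1) gives $\langle G\rangle=17/72$ and $\langle G^2\rangle=49/144$, so the infidelity is $11.2\,\xi^2$.

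### 2. Nonadiabatic transitions

Consider two levels with splitting $f$ and coupling $r_{\max}\sin^2(\pi t/t_g)$. Let $\theta(t)$ be their mixing angle and $\Phi(t)$ their relative dynamical phase. The leading transition amplitude is $\int\dot\theta\,e^{i\Phi}dt$.

At both ends of the pulse, $\dot\theta=0$, $\ddot\theta=2\pi^2r_{\max}/(ft_g^2)$, and $\dot\Phi=2\pi f$. Integrating by parts twice gives two boundary terms, whose sum has magnitude at most $r_{\max}/(f^3t_g^2)$.

For $ST\leftrightarrow TS$, Eq. (A5) gives $r_{\max}=3/(2t_g)$, with $f=E_L-E_R$. Two of the four logical states are affected, so the infidelity is half the transition probability. This is Eq. (10).

For $SS\leftrightarrow(TT)_0$, the same formula gives the amplitude $\sqrt3/[2(2\bar Et_g)^3]$. For charge excitations the coupling vanishes linearly at the ends, and one integration by parts gives an amplitude of at most $\sqrt{3J_{\max}U}/(U^2t_g)$. Both amplitudes are below $10^{-4}$ for $t_g\ge2$ ns.

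## Appendix C: Additional results

### 1. Other tunneling ratios

A pulse with integer area $\int J\,dt=n$ has conditional phase $\phi=2\pi n\kappa$, and is locally equivalent to $e^{i\phi ZZ/4}$. We use the standard two-pulse construction [17], rotating the right qubit by an angle $\chi$ about $X$ between the pulses.

Depending on the state of the left qubit, the right qubit undergoes $u_\pm=e^{\pm i\phi Z/4}e^{-i\chi X/2}e^{\pm i\phi Z/4}$. The gate is locally equivalent to CZ when

$$
\tfrac12\mathrm{Tr}(u_+^\dagger u_-)=\cos^2(\phi/2)-\sin^2(\phi/2)\cos\chi=0 .
$$

This has a solution whenever $\cos\phi\le0$. For $0<|\kappa|<1$, let $d$ be the distance from $\kappa$ to the nearest integer. Then $n=\lceil1/(4d)\rceil$ meets the condition.

### 2. Excited singlets

*Large $\Lambda$.* Parity forbids any coupling of $(TT)_1$ to states containing an excited singlet. For $(TT)_0$, the sum of $|M_m|^2$ over all singlet-singlet states is invariant under orbital rotations at leading order, so we evaluate it at $\vartheta=0$.

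The counting used for Eq. (A4) gives the element $\sqrt3J$ to each of $SS^{**}$ and $S^{**}S$. Between $T$ and $S^*$, the operators $\mathbf s_g$ and $\mathbf s_x$ have opposite elements of magnitude $1/2$. Equation (A3) therefore gives the element $\sqrt3K$ to $S^*S^*$. At $\vartheta=0$ we have $K=J$, so the sum is $9J^2$.

Every added state lies at least $\Lambda-E_L$ above $(TT)_0$. By Eq. (A6), $\delta$ decreases by at most

$$
\frac{27\pi}{t_g(\Lambda-E_L)} .
$$

For $t_g=3$ ns and $\Lambda\ge250$ GHz, this leaves $-0.08\lesssim\delta\lesssim0.04$.

*Vanishing $\Lambda$.* Now $(TT)_0$ and $S^*S^*$ are degenerate. Their second-order shifts are $-3J$ and $-J$, and their coupling is $\sqrt3\kappa J$. The eigenvalues are $J(-2\pm\sqrt{1+3\kappa^2})$.

Choose $\kappa=\sqrt{7/27}$ and $\int J\,dt=3/2$. The two eigenvalues integrate to $-1$ and $-5$, and the energy of $(TT)_1$ integrates to $-3$. All $TT$ states therefore return in phase. The conditional phase is $2\pi\int(J+K)\,dt=3\pi(1+\kappa)$, or $0.53\pi$ modulo $2\pi$. Its cosine is negative, so the two-pulse construction gives a CZ gate.

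### 3. Removing the residual leakage

Consider polarized qubits, gapped excited singlets, and adiabatic pulses. The states $|00\rangle$, $|01\rangle$, and $|10\rangle$ acquire only phases.

On the $TT$ states, an inter-qubit pulse acts as $W=\mathrm{diag}(e_0,e_1,1)$ on $C=0,1,2$, where $|e_0|=|e_1|=1$. This form follows from spin conservation and holds to all orders in $\tau$. Equal intra-qubit pulses act as $e^{i\alpha Q}$, where $Q$ counts the qubits with total spin 1/2:

$$
Q=\tfrac23-\tfrac23\left(\mathbf A\cdot\mathbf s_L+\mathbf B\cdot\mathbf s_R\right).
$$

Here $\mathbf s_L$ and $\mathbf s_R$ are the outer spins.

Both operations preserve the space of total spin 1 that is even under interchange of the left and right spin states, and this space contains $|11\rangle$. It has one state for each of $C=0,1,2$, in which the outer electrons have total spin $1$, $0$, and $1$, respectively. By Eq. (B1), we can choose phases so that $|11\rangle$ is the vector $\psi=(1,\sqrt6,\sqrt{20})/\sqrt{27}$.

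The diagonal of $Q$ is that of $\tfrac23-\tfrac13(\mathbf A+\mathbf B)\cdot(\mathbf s_L+\mathbf s_R)$. The vector selection rule gives $Q_{02}=0$, and $Q\psi=2\psi$ fixes the remaining elements:

$$
Q=\frac13\begin{pmatrix}2&4/\sqrt6&0\\4/\sqrt6&2&\sqrt{10/3}\\0&\sqrt{10/3}&5\end{pmatrix}.
$$

Its eigenvectors for the eigenvalues $k=0,1,2$ are proportional to $(10,-5\sqrt6,\sqrt{20})$, $(8,2\sqrt6,-\sqrt{20})$, and $\psi$. Up to positive factors, the components of $W\psi$ along them are

$$
z_0\propto e_0-3e_1+2,\qquad z_1\propto2e_0+3e_1-5,\qquad z_2\propto e_0+6e_1+20 .
$$

The sequence $We^{i\alpha Q}W$ returns $\psi$ with amplitude $\sum_ke^{ik\alpha}z_k^2$, where $\sum_k|z_k|^2=1$. Leakage therefore vanishes exactly when the three terms have the same phase:

$$
\arg z_0-2\arg z_1+\arg z_2=0\pmod\pi,\qquad\alpha=2\arg(z_0/z_1). \tag{C1}
$$

For a pulse of area near $1/2$, write $e_1=e^{2i\zeta}$ and $e_0=-e^{i(3\zeta-\delta')}$. Here $\zeta$ adjusts the area and $\delta'$ is the residual phase of that pulse. To first order, and modulo $\pi$,

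$$
\arg z_0=\frac{9\zeta-\delta'}{2},\qquad\arg z_1=-\frac{\delta'}{2},\qquad\arg z_2=\frac{9\zeta+\delta'}{25}.
$$

The left side of the first condition in Eq. (C1) is then $\tfrac{27}{50}(9\zeta+\delta')$. Its derivative with respect to $\zeta$ is nonzero, so the implicit function theorem gives an exact solution for all sufficiently small $\delta'$.

The solution has $\zeta\simeq-\delta'/9$ and $\alpha\simeq-\delta'$ modulo $2\pi$. When the excited singlets dominate, $\delta'<0$ and only a weak intra-qubit pulse is needed. The small change in conditional phase is absorbed in the calibration of $\vartheta$.
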